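# Cooper tripling without a three-body force in one-dimensional spinless fermions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study two and three spinless fermions with $p$-wave attraction above an inert one-dimensional Fermi sea. At zero total momentum, earlier work found that a Cooper triple lies below the Cooper pair only if a three-body attraction exceeds a critical strength. We let the triple move and derive analytic variational bounds on its energy. For $1/(k_{\rm F}a)\le2/\pi$, which includes the whole weak-coupling side and the resonance, we prove that the triple lies below the pair for every cutoff and every three-body coupling, even a repulsive one. It is bound because Pauli blocking removes part of the fermion-pair exchange repulsion when the total momentum is slightly above $k_{\rm F}$. The three-body force is also unnecessary for $1/(k_{\rm F}a)\ge2.28$ at any cutoff $\Lambda\ge10k_{\rm F}$, and for $1/(k_{\rm F}a)>1/2+2/\pi$ at sufficiently large cutoff. In vacuum, the two-body attraction binds a trimer whenever it binds a dimer. The pairing phase is thus confined to a bounded window of intermediate couplings.

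## I. Introduction

Feshbach resonances make the $p$-wave interaction between identical fermionic atoms tunable [1]. Three-body loss is the main obstacle to using this interaction for superfluidity, and one-dimensional confinement has been explored as a remedy [2]. It is therefore important to know whether a $p$-wave pair in one dimension binds a third fermion.

A standard setting for this question is the Cooper problem [3] with three particles above an inert Fermi sea. Its bound states, called Cooper triples, have been studied in three-component gases [4,5]. For electrons, it has been argued that an arbitrarily weak attraction produces no such state [6].

For one-dimensional spinless fermions, Guo and Tajima found numerically that the two-body attraction alone gives no three-body bound state, and attributed this to a fermion-dimer repulsion [7]. They then added an antisymmetrized three-body attraction $U_3$ and computed the boundary between pairing and tripling [8]. At $1/(k_{\rm F}a)=-1$ and $\Lambda=10k_{\rm F}$, their boundary is at $U_3=0.986\,U_c$, where $U_c$ is the coupling at which the three-body force alone binds a trimer in vacuum. They argued that the boundary cannot reach $U_3=0$ even at strong coupling. Both calculations set the total momentum to zero, although Ref. [7] mentions moving states as a possibility in the presence of a three-body attraction.

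The three-body force also appears in the Bose-Fermi duality [9]. Sekino and Nishida introduced a fermion-dimer coupling $v_3=2$ that removes logarithmic divergences and reproduces McGuire's trimer energy $-4/(ma^2)$ [10,11]. The same coupling is needed in Gaussian fluctuation theory [12]. In the dual bosonic problem, however, a short-range three-body repulsion becomes logarithmically weak at low energies [13,14], and a trimer has been found numerically for fermions with a Gaussian pair potential [15].

The closest study of moving clusters is Guo's recent work on a two-component gas [16]. There, trial states localized at the Fermi edge bind a $p$-wave pair to an atom of the *other* species, which attracts it directly. For identical fermions the corresponding first-order term is repulsive, so that argument does not apply.

In this paper, we show that identical fermions bind nevertheless. We use the model and the stability criterion of Ref. [8], but allow any total momentum. Outside a bounded window of scattering lengths, the critical three-body attraction then disappears. All results follow from explicit trial states.

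Section II defines the model and derives a variational inequality. Sections III A and III B treat weak and strong coupling, Sec. III C treats large cutoffs and the vacuum, and Sec. III D gives the consequences for the phase diagram. Section IV is a summary. Unless the units are displayed, we set $\hbar=m=k_{\rm F}=1$, so that $v_{\rm F}=1$ and $E_{\rm F}=1/2$.

## II. Theoretical framework

The Hamiltonian is

$$
\begin{aligned}
H={}&\sum_p\xi_p c_p^\dagger c_p+\frac{U_2}{2}\sum \chi\!\left(\tfrac{p_1-p_2}{2}\right)\chi\!\left(\tfrac{p_1'-p_2'}{2}\right)c_{p_1}^\dagger c_{p_2}^\dagger c_{p_2'}c_{p_1'}\\
&+U_3\sum f(p_1,p_2,p_3)f(p_1',p_2',p_3')\,c_{p_1}^\dagger c_{p_2}^\dagger c_{p_3}^\dagger c_{p_3'}c_{p_2'}c_{p_1'} ,
\end{aligned}\tag{1}
$$

where $\xi_p=(p^2-1)/2$ and the sums conserve total momentum. The form factors are

$$
\chi(k)=k\,\theta(\Lambda-|k|),\qquad f=\chi(k_1)\chi(k_2)\chi(k_3),
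$$

with $\Lambda>1$, $k_1=(p_2-p_3)/2$, and $k_2,k_3$ defined cyclically. These are the interactions of Ref. [8]. That work cuts off the integration momenta of its three-body equation. We cut off the relative momenta, as in Ref. [16], which preserves Galilean invariance.

We write $g=-U_2/(2\pi)>0$ and $h=-6U_3/(2\pi)^2$, so that $h>0$ is attractive. The scattering length $a$ is given by $1/g=2\Lambda-\pi/a$.

As in Ref. [8], the added particles scatter among the states $|p|>1$ and the sea is inert. A pair at rest has energy $E_2=-\Delta<0$. With $z=1-\Delta$, its equation is

$$
\frac1g=\int_{1<|k|<\Lambda}\frac{k^2\,dk}{k^2-z},\qquad\text{or}\qquad
\frac1a=\frac2\pi\left[1-z\int_1^\Lambda\frac{dk}{k^2-z}\right].\tag{2}
$$

Thus $\Delta=|E_2|/(2E_{\rm F})$ increases with $1/a$, and $\Delta=1$ corresponds to $1/a=2/\pi$ for every cutoff.

Three particles with total momentum $P$ have an antisymmetric wave function $\psi$, with integration measure $dp_1dp_2=dp_1dk_1$. It is supported where $\Theta=\prod_i\theta(|p_i|-1)$ equals one. With $T=\sum_ip_i^2/2$ and $\varepsilon=E+3/2$,

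$$
\langle\psi|H-E|\psi\rangle=\int(T-\varepsilon)|\psi|^2-3g\|A\psi\|^2-h\left|\int f\psi\right|^2,\tag{3}
$$

where $(A\psi)(p_1)=\int dk_1\,\chi(k_1)\psi$.

Let $E_3(P)$ be the lowest energy at momentum $P$. Following Ref. [8], tripling is favored if $E_3(P)<E_2$, except that $P$ is now free. Appendix A shows that such a state is a discrete bound state below every breakup threshold, provided $(\Lambda-1)^3\ge\Lambda^2-z$. This mild condition holds, for example, for $\Lambda\ge10$ and $\Delta\le6\Lambda^2$. The energy inequalities below do not require it.

Take $E<0$ and a real, bounded function $B$ with compact support in $|p|\ge1$. Our trial state is

$$
\psi_B=\frac{\Theta}{T-\varepsilon}\sum_{i=1}^3\chi(k_i)B(p_i),\tag{4}
$$

which is antisymmetric. Define

$$
M[B]\equiv\frac{\|B\|^2}{g}-\langle B,A\psi_B\rangle=\int dp\,D(p)B(p)^2+\iint dp\,dq\,W(p,q)B(p)B(q).\tag{5}
$$

Substituting Eq. (4) gives

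$$
D(p)=\frac1g-\int dk\,\frac{\Theta\,\chi(k)^2}{T-\varepsilon},\qquad
W(p,q)=\frac{2\Theta\,\chi\!\left(q+\frac{p-P}2\right)\chi\!\left(p+\frac{q-P}2\right)}{T-\varepsilon}.\tag{6}
$$

In $D$, the three momenta are $p$ and $(P-p)/2\pm k$. In $W$, they are $p$, $q$, and $P-p-q$. The kernel $W$ is the fermion-pair exchange term.

The first term of Eq. (3) equals $3\langle B,A\psi_B\rangle$. Expanding $\|gA\psi_B-B\|^2\ge0$ gives $g\|A\psi_B\|^2\ge2\langle B,A\psi_B\rangle-\|B\|^2/g$. Therefore

$$
\langle\psi_B|H-E|\psi_B\rangle\le3M[B]-9h\left(\int wB\right)^2,\qquad
w(p)=\int dk\,\frac{\Theta f\chi(k)}{T-\varepsilon}.\tag{7}
$$

Any $B$ that makes the right-hand side negative proves $E_3(P)<E$. For $U_3\le0$, it suffices to find $M[B]<0$.

## III. Results and Discussion

### A. Weak and intermediate coupling (arbitrary three-body interaction)

We set $E=E_2$ and $P=1+Q$, with $Q>0$ small and all couplings fixed. Let $p=1+x$ and $q=1+y$, with $0<x,y<\delta\equiv\sqrt Q$.

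In $D$, the pair has momentum $K=Q-x$. Pauli blocking requires $|k|>1+|K|/2$, and $T-\varepsilon=k^2-z+x+O(x^2+Q^2)$. Using Eq. (2),

$$
D(1+x)=\frac{|Q-x|+\rho x}{\Delta}+O(x^2+Q^2),\qquad
\rho=2\Delta\int_1^\Lambda\frac{k^2\,dk}{(k^2-z)^2}.\tag{8}
$$

The same expansion shows that a moving pair has energy $E_2+c|K|+O(K^2)$, with $c=v_{\rm F}/\rho$. Such a linear dispersion is familiar in the one-dimensional Cooper problem [17].

In $W$, the third particle has momentum $-1-(x+y-Q)$. It lies inside the Fermi sea exactly when $x+y<Q$. Both form factors are $1+O(\delta)$, and $T-\varepsilon=\Delta+O(\delta)$. Hence, uniformly in $x$ and $y$,

$$
W(1+x,1+y)=\frac2\Delta\bigl[1-\theta(Q-x-y)\bigr]+O(\delta).\tag{9}
$$

The exchange term is a constant repulsion, except on a triangle where Pauli blocking switches it off. An amplitude with zero integral does not feel the constant, so for it the triangle acts as an attraction.

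We enforce the zero integral with a logarithmic tail, a device known from weak binding in two dimensions. With $\ell=\ln(\delta/Q)=\frac12\ln(1/Q)$, take

$$
B(1+x)=\begin{cases}1-x/Q,&0<x<Q,\\[2pt]-Q/(2\ell x),&Q<x<\delta,\end{cases}\tag{10}
$$

and $B=0$ elsewhere. Then $\int B=0$ and $\int|B|=Q$. The contributions to $\Delta\,M[B]$ are as follows.

- The diagonal term on $(0,Q)$ is $Q^2\int_0^1(1-s+\rho s)(1-s)^2ds+O(Q^3)=Q^2(3+\rho)/12+O(Q^3)$.
- On the tail, $|D|\le Cx$, so the diagonal term there is $O(Q^2/\ell)$.
- The constant in Eq. (9) contributes zero, and the remainder contributes $O(\delta Q^2)$.
- The triangle contributes $-2Q^2\iint_{s,t>0,\ s+t<1}(1-s)(1-t)\,ds\,dt=-5Q^2/12$.

It remains to control the three-body force. In the integral for $w$, the cutoffs on $k_2$ and $k_3$ are inactive, because $|k_{2,3}|\le(\Lambda+1)/2+O(\delta)<\Lambda$. The integrand and the lower limit of $|k|$ change by $O(\delta)$, so $w(1+x)$ is constant up to $O(\delta)$. Since $\int B=0$, we have $\int wB=O(\delta Q)$. Equation (7) becomes

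$$
\langle\psi_B|H-E_2|\psi_B\rangle\le Q^2\left[\frac{\rho-2}{4\Delta}+O\!\left(\frac1{\ln(1/Q)}\right)\right]\tag{11}
$$

for either sign of $U_3$. Tripling is therefore favored whenever $\rho<2$, that is, whenever $c>v_{\rm F}/2$.

An integration by parts gives

$$
\rho=1-\frac{\Delta\Lambda}{\Lambda^2-z}+\int_1^\Lambda\frac{\Delta\,dk}{k^2-1+\Delta}.
$$

For $\Delta\le1$, the integrand is at most $1/k^2$, so $\rho<2$. Together with Eq. (2), this proves our main result.

**Result 1.** *Let $\Lambda>k_{\rm F}$, $U_2<0$, and $1/(k_{\rm F}a)\le2/\pi$. For every real $U_3$, including $U_3=0$,*

$$
E_3(k_{\rm F}+Q)<E_2\quad\text{for all sufficiently small }Q>0.\tag{12}
$$

The condition $c>v_{\rm F}/2$ cannot be weakened by changing the profile on $(0,Q)$. For any real profile $\phi$, insert $2\phi(s)\phi(t)\le\phi(s)^2\frac{1-t}{1-s}+\phi(t)^2\frac{1-s}{1-t}$ to obtain

$$
2\iint_{s+t<1}\phi(s)\phi(t)\,ds\,dt\le\int_0^1(1+s)\phi(s)^2\,ds .
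$$

For $\rho\ge2$, the diagonal term thus outweighs the triangle. As $\Lambda\to\infty$, the value $\rho=2$ is reached exactly at $1/(k_{\rm F}a)=2/\pi$.

At weak coupling, the extra binding is at least a fixed fraction of the pair energy. Appendix B shows that, at fixed $\Lambda$ and $U_3$,

$$
\liminf_{U_2\to0^-}\ \frac{\inf_PE_3(P)}{E_2}\ge1+6\times10^{-6}.\tag{13}
$$

This bound is not optimized. We expect the true fraction to be small as well, since Eq. (11) is negative only when $\ln(1/Q)$ is large.

### B. Strong coupling at finite cutoff

At stronger coupling we take $P=1$ and $E=E_2$, and write $u=\Delta-1$. Consider the edge amplitude

$$
e_\delta(1+x)=\frac{1}{x\ln(1/\delta)}\quad\text{for }\delta^2<x<\delta,\tag{14}
$$

which vanishes elsewhere and has unit integral. Equation (8) with $Q=0$ gives $\int De_\delta^2=O(1/\ln(1/\delta))$. The amplitude therefore concentrates at the Fermi point with no diagonal cost.

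The kernel $W$ is bounded, and $W\to2/\Delta$ as $p,q\to1^+$. For $B$ supported away from $p=1$, dominated convergence gives

$$
\lim_{\delta\to0}M[\alpha e_\delta+B]=\frac{2\alpha^2}{\Delta}+2\alpha\int W(1,q)B(q)\,dq+M[B],\tag{15}
$$

where $W(1,q)=q(q+1)/(q^2+u)$ for $1<|q|<\Lambda$. Minimizing over $\alpha$, we find that tripling is favored for $U_3\le0$ if

$$
\Delta\left(\int W(1,q)B(q)\,dq\right)^2>2M[B].\tag{16}
$$

Let $\Lambda\ge10$, and let $B$ be the indicator function of

$$
\mathcal I=\{p_0<|p|<\Lambda\},\qquad p_0=(2\Lambda+1)/3 .
$$

If $p,q\in\mathcal I$ have the same sign, then $|q+(p-1)/2|>\Lambda$ and $W=0$. If they have opposite signs, the two arguments of $\chi$ in Eq. (6) have opposite signs, and $W\le0$. Thus $M[B]\le|\mathcal I|\,\overline D$, where a bar denotes the average over $\mathcal I$.

The odd part of $W(1,q)$ averages to zero. With $\omega=\overline{p^2/(p^2+u)}$, Eq. (16) therefore follows from $\Delta|\mathcal I|>2\overline D/\omega^2$. We have $|\mathcal I|=2(\Lambda-1)/3\ge0.6\Lambda$, and Appendix C shows that

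$$
2\overline D/\omega^2\le\Lambda\,(3.12+0.092\,u).\tag{17}
$$

Finally, $0.6(1+u)>3.12+0.092u$ for all $u\ge5$.

**Result 2.** *If $\Lambda\ge10k_{\rm F}$, $U_3\le0$, and $|E_2|\ge12E_{\rm F}$, then $E_3(k_{\rm F})<E_2$.*

By Eq. (2), the condition $\Delta\ge6$ reads

$$
\frac1a\ge\frac2\pi\left\{1+\sqrt5\left[\arctan\frac{\Lambda}{\sqrt5}-\arctan\frac1{\sqrt5}\right]\right\}.
$$

It holds for $1/(k_{\rm F}a)\ge1.97$ at $\Lambda=10k_{\rm F}$, and for $1/(k_{\rm F}a)\ge2.28$ at every larger cutoff.

### C. Large cutoff and the vacuum limit

We next fix $a$, $P$, and $E<0$, and let $\Lambda\to\infty$. With $\sigma_p^2=(P-p)^2/4+p^2/2-\varepsilon$, Eq. (6) can be written as

$$
D(p)=-\frac\pi a+\int_{-\Lambda}^{\Lambda}dk\left[1-\Theta+\frac{\Theta\,\sigma_p^2}{k^2+\sigma_p^2}\right].\tag{18}
$$

This converges locally uniformly to a function $D_\infty$, and $|D|\le C(1+|p|)$ uniformly in $\Lambda$. Where the cutoff is inactive, $W$ equals

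$$
W_\infty=\Theta\left[1+\frac{\frac32\tilde p\tilde q-\nu}{\tilde p^2+\tilde q^2+\tilde p\tilde q+\nu}\right],\tag{19}
$$

where $\tilde p=p-P/3$, $\tilde q=q-P/3$, and $\nu=P^2/6-\varepsilon$.

The constant 1 in Eq. (19) is the repulsion that the coupling $v_3=2$ of Ref. [10] cancels. The form with that coupling included is

$$
\widehat M[B]=\int D_\infty B^2+\iint(W_\infty-1)BB .
$$

We now show that the wave function can achieve this cancellation by itself. This is the variational counterpart of the logarithmic weakening found for bosons [13,14].

Given a bounded $B$ of compact support, put $\beta=\int B$ and $L=\Lambda^{1/4}$. Define $B_\Lambda$ by adding the tail $-\beta/(p\ln L)$ on $L<p<L^2$. For large $\Lambda$, the cutoff in $W$ is inactive on the support of $B_\Lambda$, and $\Theta=1$ whenever $p$ or $q$ is in the tail. The tail changes $M$ in three ways.

- Its diagonal term is $O(1/\ln L)$, by Eq. (18).
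- The cross term tends to $-2\beta^2$, because $W\to1$ when one argument is bounded and the other diverges.
- Its own exchange term is $\beta^2+O(1/\ln L)$. Indeed, $|W-1|\le Cpq/(p^2+q^2)$ there, and $\iint dp\,dq/(p^2+q^2)\le\frac\pi2\ln L$.

Hence $M[B_\Lambda]\to\widehat M[B]$. For $U_3\le0$, which may depend on $\Lambda$, we conclude that

$$
\widehat M[B]<0\ \text{ at energy }E\quad\Longrightarrow\quad E_3(P)<E\ \text{ for all large }\Lambda.\tag{20}
$$

As a first application, take $P=1$ and set $E$ equal to the limiting value of $E_2$. As in Eq. (15), $\widehat M[e_\delta]\to2/\Delta-1$, which is negative for $\Delta>2$. Fix $\delta$ with $\widehat M[e_\delta]<0$. By continuity, this inequality persists at a slightly lower energy, which lies below $E_2$ for all large $\Lambda$. At $\Lambda=\infty$, Eq. (2) maps $\Delta=2$ to $1/a=1/2+2/\pi$.

As a second application, take $P=0$ and use units with $a=1$. In vacuum, the amplitude $B_0=1/(p^2+4)$ of Ref. [10] solves the $v_3=2$ equation at $\varepsilon=-4$. Explicitly, with $\sigma=\sqrt{4+3p^2/4}$,

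$$
D_\infty B_0=\frac{\pi(\sigma-1)}{p^2+4}=\frac{3\pi}{4(\sigma+1)},\qquad
\int\frac{(\frac32pq-4)\,dq}{(p^2+q^2+pq+4)(q^2+4)}=-\frac{3\pi}{4(\sigma+1)} .
$$

Thus $\widehat M[B_0]=0$ at $\varepsilon=-4$. Since $\partial_\varepsilon\widehat M[B_0]=-\|\psi_{B_0}\|^2/3<0$, the form is negative for $-4<\varepsilon<0$.

For such $\varepsilon$, the kernel is bounded, and both $B_0$ and $(1+|p|)B_0^2$ are integrable. The form therefore stays negative when $B_0$ is truncated to $\lambda<|p|<1/\lambda$ with small $\lambda$. It also stays negative for small $k_{\rm F}>0$, because the blocked sets have measure $O(k_{\rm F})$. Equation (20) then applies.

**Result 3.** *Let $U_3\le0$. If $1/(k_{\rm F}a)>1/2+2/\pi\approx1.137$, then $E_3(k_{\rm F})<E_2$ for all sufficiently large $\Lambda$. Moreover,*

$$
\limsup_{k_{\rm F}a\to0^+}\ \limsup_{\Lambda\to\infty}\ ma^2E_3(0)\le-4,\tag{21}
$$

*whereas $ma^2E_2\to-1$ in the same limit.*

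In this limit, the triple at rest has at least four times the binding energy of the pair, without any three-body force.

In vacuum, no large cutoff is needed. Put $\Theta=1$, $P=0$, and $\varepsilon=-\kappa^2$, where $-\kappa^2$ is the dimer energy. Then

$$
D(p)=O(p^2),\qquad W(0,0)=0,\qquad W(0,q)=\frac{q^2}{q^2+\kappa^2}\quad(|q|<\Lambda).
$$

The zero of $W$ follows from the oddness of $\chi$. Place the amplitude (14) at $p=0$, and let $B$ be the indicator function of $(\Lambda/2,\Lambda)$. Equation (15) is replaced by

$$
\lim_{\delta\to0}M[\alpha e_\delta+B]=2\alpha\int W(0,q)B(q)\,dq+M[B],
$$

which is negative for large negative $\alpha$. This is second-order binding of the kind known for one-dimensional potentials with zero mean [18].

**Result 4.** *In vacuum, for every cutoff and every $U_3\le0$, a trimer lies strictly below the dimer whenever the dimer is bound.*

Equation (21) and Result 4 hold at zero total momentum. The absence of trimers reported in Refs. [7,8] is therefore not a general property of the Hamiltonian (1), even in that sector.

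### D. Phase diagram

For $\Lambda\ge10$ and $U_3\le0$, Results 1 and 2 leave only the window $1<\Delta<6$. In this window, the three-body attraction needed for tripling can be bounded in closed form.

Take $P=1$ and $B=e_\delta$ in Eq. (7). The right-hand side tends to $6/\Delta-9hw_0^2$, where

$$
w_0=\frac12\int_1^\Lambda\frac{k^2(k^2-1)}{k^2+\Delta-1}\,dk\ge\frac12\int_1^\Lambda(k^2-\Delta)\,dk\ge\frac{\Lambda^3}{6}\left(1-\frac{3\Delta}{\Lambda^2}\right).
$$

The vacuum critical coupling at $U_2=0$ satisfies $1/h_c=\int dp_1dp_2\,f^2/T$ at $P=0$. In the variables $k_1,k_2$, we have $dp_1dp_2/T=dk_1dk_2/(k_1^2+k_2^2+k_1k_2)$. The domain is a hexagon made of six equivalent triangles, which gives

$$
\frac1{h_c}=\Lambda^6\int_0^1\frac{s^2(1-s)^2\,ds}{1-s(1-s)}=\Lambda^6\left(\frac{2\pi}{3\sqrt3}-\frac76\right).
$$

Tripling is thus favored throughout the window if

$$
\frac{U_3}{U_c}>\frac{16\pi/\sqrt3-28}{\Delta\,(1-3\Delta/\Lambda^2)^2}\approx\frac{1.021}{\Delta\,(1-3\Delta/\Lambda^2)^2}.\tag{22}
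$$

The following table collects the regions in which the triple is proved to lie below the pair.

| Two-body coupling | Cutoff | Three-body coupling |
|---|---|---|
| $1/(k_{\rm F}a)\le2/\pi$ | any $\Lambda>k_{\rm F}$ | any, of either sign |
| $1/(k_{\rm F}a)>1/2+2/\pi$ | sufficiently large | zero or attractive |
| $1/(k_{\rm F}a)\ge1.97$ | $\Lambda=10k_{\rm F}$ | zero or attractive |
| $1/(k_{\rm F}a)\ge2.28$ | $\Lambda\ge10k_{\rm F}$ | zero or attractive |
| $1<\Delta<6$ | $\Lambda\ge10k_{\rm F}$ | Eq. (22) |

Result 1 does not conflict with the weak-coupling calculation of Ref. [8] at $P=0$. At that momentum, three free particles above the sea cost at least $3E_{\rm F}$, whereas at $P=k_{\rm F}$ they cost nothing. Result 1 shows that the weak-coupling pairing region found there disappears once the triple is allowed to move.

## IV. Summary and Perspectives

We have shown that Cooper tripling of one-dimensional spinless fermions does not require a three-body force. For $1/(k_{\rm F}a)\le2/\pi$, a triple with momentum slightly above $k_{\rm F}$ lies below the pair for every three-body coupling. At strong coupling and in vacuum, the two-body attraction again suffices. For zero or attractive $U_3$ and large cutoff, pairing can survive only in the interval $2/\pi<1/(k_{\rm F}a)\le1/2+2/\pi$.

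Our bounds are one-sided, and we have not determined whether pairing does survive in this interval. The mechanism of Sec. III A stops working at $2/\pi$ for large cutoff, which suggests a re-entrant sequence of tripling, pairing, and tripling. Proving this would require a lower bound on $E_3(P)$ for all $P$.

Like Ref. [8], we have treated the Fermi sea as inert, so the results concern the generalized Cooper problem and not the many-body ground state. The weak-coupling triple relies on a sharp Fermi edge, and its fate under particle-hole fluctuations is a natural next question.

## Appendix A: Breakup thresholds

We first show that no moving pair lies below $E_2$ if $(\Lambda-1)^3\ge\Lambda^2-z$. For a pair of momentum $K$, let $b=|K|/2$ and $F_b(k)=k^2/(k^2+b^2-z)$. We must show that the integral of $F_b$ over the allowed part of $(0,\Lambda)$ is at most $\int_1^\Lambda F_0$. On $k>1$ we have $F_b\le F_0$.

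For $b\le1$, only $k>1+b$ is allowed, and the claim follows. For $b>1$, the interval $(b-1,b+1)$ is blocked, and the only possible gain is at most $\int_0^1F_b\le F_b(1)$. There are two cases.

If $b\le\Lambda-1$, the blocked interval $(b,b+1)$ lies inside $(1,\Lambda)$. Its loss compensates the gain, because $F_0(k+b)\ge F_b(k)$. The latter inequality is equivalent to $(k+b)^2(b^2-z)+k^2z\ge0$, which holds for either sign of $z<1$.

If $b>\Lambda-1$, then

$$
\int_1^\Lambda(F_0-F_b)\,dk=\int_1^\Lambda\frac{b^2F_b\,dk}{k^2-z}\ge F_b(1)\frac{(\Lambda-1)^3}{\Lambda^2-z}\ge F_b(1).
$$

This proves the claim.

Consequently, for $E<E_2$ and fixed $P$, the function $D(p)$ is positive. It is continuous and tends to $1/g$ at infinity, so it is bounded away from zero. The kernel $W$ is bounded and has compact support, so it defines a compact operator. Thus $D+W=g^{-1}-3A(T-\varepsilon)^{-1}A^\dagger$ is Fredholm, and by the Birman-Schwinger principle $E$ is not in the essential spectrum. The three-body force has rank one and does not change this conclusion.

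## Appendix B: Derivation of Eq. (13)

Put $P=1+\Delta Q$, $E=-\eta\Delta$, and $B(1+\Delta x)=\phi(x)$, where $Q$, $\eta$, and the bounded, compactly supported profile $\phi$ are fixed. As $\Delta\to0$, Eqs. (2) and (6) give $M[B]/\Delta\to\mathcal F$, with

$$
\mathcal F=\int_0^\infty\ln(\eta+x+|Q-x|)\,\phi^2dx+2\iint_{x+y>Q}\frac{\phi(x)\phi(y)\,dx\,dy}{\eta-Q+2(x+y)} .
$$

Since $w=O(\ln(1/\Delta))$, the three-body term in Eq. (7) is $o(\Delta)$. It suffices to show $\mathcal F<0$.

Choose $Q=e^{-7}/4$, $\eta=1+0.03Q$, and $n=2Q/\pi$. Let $\phi=\cos(\pi x/2Q)$ on $(0,Q)$, $\phi=-n/(8x)$ on $(Q,1/4)$, and $\phi=0$ elsewhere. Then $\int\phi=n/8$.

Using $\ln(1+s)\le s$, the diagonal term is at most $0.515Q^2+2n^2(7/64)$.

We write the exchange term as the integral over the whole quadrant minus the integral over the triangle $x+y<Q$. Because $\int_0^{Q-x}\phi=n\phi(x)$ for $x<Q$, the triangle contributes at most

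$$
-\frac{2Q^2}{\pi(\eta+Q)}\le-0.6364\,Q^2 .
$$

The whole quadrant contributes $2\int_0^\infty e^{-(\eta-Q)t}G(t)^2dt$, where $G(t)=\int\phi\,e^{-2xt}dx$. The two pieces of $\phi$ shift $G(t)$ from $n/8$ in opposite directions, each by at most $nt/16$. Hence $|G|\le(n/8)(1+t/2)$, and this contribution is at most $2n^2(2.502/64)$.

Altogether,

$$
\frac{\mathcal F}{Q^2}\le0.515+\frac{8}{\pi^2}\,\frac{9.502}{64}-0.6364<0.515+0.1204-0.6364<0 .
$$

Since $\eta-1>6\times10^{-6}$, Eq. (13) follows.

## Appendix C: Derivation of Eq. (17)

At $P=1$ and $E=E_2$, we have $T-\varepsilon=k^2+u+s$ with $s=(3p^2-2p-1)/4$. Extending the first integral in Eq. (2) to all $|k|<\Lambda$ gives $D\le D_1+D_2$, where

$$
D_1=2\int_0^\Lambda\frac{k^2}{k^2+u}\,\frac{s\,dk}{k^2+u+s},\qquad
D_2=\int_{\rm blocked}\frac{k^2\,dk}{k^2+u+s}.
$$

Put $t=u/\Lambda^2\le u/100$. Since $p_0\ge2\Lambda/3$, we have $1/\omega\le1+9t/4$.

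The function $D_1$ is increasing and concave in $s$. Since $p_0\le0.7\Lambda$, we have $\overline{p^2}\le0.73\Lambda^2$ and $\overline s\le0.55\Lambda^2$. Jensen's inequality and $k\le\Lambda$ give

$$
\overline{D_1}\le\frac{2\Lambda\sqrt{0.55}\,\arctan(1/\sqrt{0.55})}{(1+t)(1+t/1.55)}\le\frac{1.39\,\Lambda}{(1+t)(1+t/1.55)} .
$$

Comparing coefficients shows that $(1+9t/4)^2\le(1+t)(1+t/1.55)(1+3t)$. Thus $\overline{D_1}/\omega^2\le1.39\Lambda(1+3t)$.

The blocked set has measure at most 4 and lies in $|k|\le k_m=1+|p-1|/2$. For either sign of $p$, we have $k_m^2+s\ge p^2$, so $D_2\le4k_m^2/(p^2+u)$. On $\mathcal I$ we have $|p|\ge7$. Hence $4k_m^2/p^2$ is at most $(8/7)^2$ for $p>0$ and at most $(10/7)^2$ for $p<0$. Averaging gives $\overline{D_2}\le1.7\,\omega$, and so $\overline{D_2}/\omega^2\le0.17\Lambda(1+9t/4)$.

Adding the two estimates gives $2\overline D/\omega^2\le\Lambda(3.12+9.105\,t)$, which implies Eq. (17).

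## References

1. C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. **82**, 1225 (2010).
2. Y.-T. Chang, R. Senaratne, D. Cavazos-Cavazos, and R. G. Hulet, Phys. Rev. Lett. **125**, 263402 (2020).
3. L. N. Cooper, Phys. Rev. **104**, 1189 (1956).
4. P. Niemann and H.-W. Hammer, Phys. Rev. A **86**, 013628 (2012).
5. T. Kirk and M. M. Parish, Phys. Rev. A **96**, 053614 (2017).
6. S. K. Adhikari and T. Frederico, arXiv:cond-mat/9805235.
7. Y. Guo and H. Tajima, Phys. Rev. A **106**, 043310 (2022).
8. Y. Guo and H. Tajima, *Cooper pairing and tripling in one-dimensional spinless fermions with attractive two- and three-body forces*, arXiv:2308.04737.
9. T. Cheon and T. Shigehara, Phys. Rev. Lett. **82**, 2536 (1999).
10. Y. Sekino and Y. Nishida, Phys. Rev. A **103**, 043307 (2021).
11. J. B. McGuire, J. Math. Phys. **5**, 622 (1964).
12. X.-J. Liu and H. Hu, arXiv:2612.28850.
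13. Y. Nishida, Phys. Rev. A **97**, 061603(R) (2018).
14. G. Guijarro, A. Pricoupenko, G. E. Astrakharchik, J. Boronat, and D. S. Petrov, Phys. Rev. A **97**, 061605(R) (2018).
15. Z. Wang and S. Tan, arXiv:2302.13685.
16. Y. Guo, *Finite-momentum trimers and Cooper quartets in a one-dimensional Fermi gas with coexistent s- and p-wave interactions*, arXiv:2609.37032.
17. R. Mendoza, M. Fortes, M. de Llano, and M. A. Solís, Physica C **471**, 497 (2011).
18. B. Simon, Ann. Phys. (N.Y.) **97**, 279 (1976).
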